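# Optically detected magnetic resonance of spin ensembles beyond the Ramsey limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Spin ensembles read out by optically detected magnetic resonance (ODMR) measure static fields through the shift of a resonance, and the Ramsey sequence is the reference method for this task. We determine how much faster the same instrument can measure that shift. If $\varphi(t)$ is the Ramsey envelope, the best Ramsey slope is $\max_t t|\varphi(t)|$. We prove that no microwave sequence exceeds $(2/\pi)\int_0^\infty\varphi\,dt$. For static broadening, this limit is approached by pulse trains that need only an on/off switch. For a Lorentzian line and a long optical cycle, the averaging time is then divided by $(2e/\pi)^2\simeq2.99$. We also obtain the sharp leading correction for a finite optical cycle, and an exactly solvable pulse that tolerates amplitude errors. Finally, a four-pulse sequence retains a factor 1.76 when $T_2=30\,T_2^*$, a ratio typical of nitrogen-vacancy (NV) ensembles. All results are analytical and hold within the Bloch model.

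## Introduction

In a pulsed ODMR experiment, each shot spends a fixed time on optical initialization and readout. For ensembles this time often exceeds the dephasing time $T_2^*$ by far, and photon shot noise dominates [1,2]. The acquisition speed then depends mostly on how strongly one shot responds to a frequency shift.

Babashah *et al.* [1] described an open-source platform that speeds up ODMR acquisition, lowers instrument requirements and handles ensembles. The most sensitive d.c. protocol they present is the Ramsey sequence, which recent high-sensitivity magnetometers also use [3]. Earlier work on better protocols follows three lines:

- Optimized pulses compensate for detuning and drive errors in pulsed ODMR and Ramsey measurements [4,5].
- Control during the sensing time can beat an ideal Ramsey sequence. For Markovian noise dominated by dephasing, Hecht *et al.* [6] obtained a factor 1.19 in squared signal-to-noise ratio per shot. Tamer *et al.* [7] reached 1.60 numerically, the best value we know of in this regime. The larger gains of Ref. [6] require $T_2\sim T_1$, far from the situation of NV ensembles.
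- Additional hardware can narrow the line [2] or up-convert the signal by rotating the sample [8]. We take the line and the hardware as given.

Refs. [6,7] treat all dephasing as irreversible. In an ensemble most of it is static, since $T_2\gg T_2^*$. This article has two aims: (i) to find the best slope that any microwave (MW) sequence can extract from such a line, and (ii) to reach it with the equipment of Ref. [1].

The optimal response turns out to be a step in detuning. We claim no priority for step-like responses. Ivanov and Porras obtained one from an exponential ramp [9], and Oren *et al.* recently applied an adiabatic pulse to the closely related problem of single-shot qubit frequency tracking [10]. Our contributions are the ensemble limit, its attainment, and its sharp dependence on sequence duration.

In Sec. I we define the model and prove the limit. Sec. II reaches it with a MW switch and determines the time required. Sec. III treats a shaped pulse. Sec. IV gives a short sequence and practical advice for NV ensembles.

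## I. Sensitivity of pulsed ODMR

### A. Model

We consider one spin transition and neglect $T_1$ relaxation. A spin with detuning $\delta$ starts from $\mathbf m=\hat z$ and obeys

$$\dot{\mathbf m}=(\Omega_x,\Omega_y,\delta)\times\mathbf m-\gamma\,\mathbf m_\perp,\qquad \gamma=1/T_2 . \tag{1}$$

A *sequence* is any drive $\Omega_{x,y}(t)$ of duration $T$. Instantaneous pulses are allowed, and a carrier offset counts as a phase modulation. The *response* is $f(\delta)=m_z(T)\in[-1,1]$.

We write $\delta=\Delta+b$, where $\Delta$ is the small shift to be measured. The offset $b$ is constant during a shot and has density $\rho$. We assume that $\rho$ is even, continuously differentiable, nonincreasing for $b>0$, and has an integrable Fourier transform. The photoluminescence is an affine function of $M(\Delta)=\int f(\delta)\rho(\delta-\Delta)\,d\delta$, whose slope is

$$S=M'(0)=-\int\rho'(\delta)f(\delta)\,d\delta . \tag{2}$$

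We take the noise per shot to be independent of the sequence, as for photon shot noise at low contrast. With an overhead $t_{\rm ov}$ per shot, the time needed to reach a given precision is proportional to $(t_{\rm ov}+T)/S^2$.

### B. Ramsey reference

An ideal Ramsey sequence with the best readout phase has $f=e^{-\gamma t}\sin\delta t$. Its slope is $t\varphi(t)$, where

$$\varphi(t)=e^{-\gamma t}\int\rho(b)\cos bt\,db$$

is the measured envelope. The *speed-up* of a sequence over the best Ramsey measurement is

$$G=\frac{S^2/(t_{\rm ov}+T)}{\max_t\,[\,t^2\varphi(t)^2/(t_{\rm ov}+t)\,]} . \tag{3}$$

For $t_{\rm ov}\to\infty$ this is the per-shot gain quoted in the introduction. A Lorentzian $\rho$ of half width $\Gamma$ gives $\varphi=e^{-t/T_2^*}$ with $1/T_2^*=\Gamma+\gamma$. Its best Ramsey slope is $T_2^*/e$.

### C. Limit for arbitrary sequences

**Theorem 1.** *Every sequence satisfies*

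$$|S|\le S_{\max}=\frac2\pi\int_0^\infty\varphi(t)\,dt . \tag{4}$$

*Proof.* For $\gamma=0$, Eq. (2) gives $|S|\le\int|\rho'|=2\rho(0)$. This equals $S_{\max}$ by Fourier inversion.

For $\gamma>0$ we use the bound of Khaneja *et al.* on relaxation-limited coherence transfer [11], which we rederive in the form needed. Fix $\delta>0$, set $\mathbf u,\mathbf v=[\mathbf m(\delta)\pm\mathbf m(-\delta)]/2$, and let $c=\mathbf v\cdot(\hat z\times\mathbf u)$. The drive conserves both norms, so

$$\tfrac12\tfrac{d}{dt}|\mathbf v|^2=\delta c-\gamma|\mathbf v_\perp|^2,\qquad \tfrac12\tfrac{d}{dt}|\mathbf u|^2=-\delta c-\gamma|\mathbf u_\perp|^2 .$$

Let $h=\tan[\tfrac12\arctan(\delta/\gamma)]$, which satisfies $\delta(1-h^2)=2\gamma h$. Since $c\le|\mathbf u_\perp||\mathbf v_\perp|$,

$$\tfrac12\tfrac{d}{dt}\left(|\mathbf v|^2+h^2|\mathbf u|^2\right)\le-\gamma\left(|\mathbf v_\perp|-h|\mathbf u_\perp|\right)^2\le0 .$$

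The differentiated quantity starts at $h^2$, so $|\mathbf v|\le h$ at all times. By convexity of the tangent on $[0,\pi/4]$,

$$\tfrac12|f(\delta)-f(-\delta)|\le h\le\frac2\pi\arctan\frac\delta\gamma . \tag{5}$$

Only the odd part of $f$ enters Eq. (2). Inserting Eq. (5) and integrating by parts gives

$$|S|\le\frac2\pi\int\rho(\delta)\frac{\gamma}{\gamma^2+\delta^2}\,d\delta=S_{\max}.\qquad\square$$

Table I compares this limit with the Ramsey slope. For a purely homogeneous line, the first inequality in Eq. (5) gives the stronger bound $|f'(0)|\le T_2/2$. The per-shot gain under pure Markovian dephasing is therefore at most $e^2/4\simeq1.85$. Any larger gain in this model must exploit static broadening.

| Envelope $\varphi$ | Ramsey slope$/T_2^*$ | $S_{\max}/T_2^*$ | Per-shot gain |
|---|---|---|---|
| $e^{-(t/T_2^*)^2}$ | $1/\sqrt{2e}$ | $1/\sqrt\pi$ | 1.73 |
| $e^{-t/T_2^*}$ | $1/e$ | $2/\pi$ | 2.99 |
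| $e^{-(t/T_2^*)^{2/3}}$ | $(3/(2e))^{3/2}$ | $3/(2\sqrt\pi)$ | 4.26 |

*Table I. Limits for three line shapes. They are sharp for static broadening (Theorem 2).*

## II. Reaching the limit with a microwave switch

### A. Pulse trains

Equation (2) shows that the ideal response is $\operatorname{sgn}\delta$. A truncated Fourier series of a square wave overshoots $\pm1$, so it cannot be a spin response. We use instead a polynomial due to Vaaler. Let

$$W(u)=\pi u(1-u)\cot\pi u+u,\qquad V_N(\theta)=\sum_{n=1}^N W\!\left(\tfrac n{N+1}\right)\frac{\sin n\theta}{n},$$

where $W$ is extended continuously to $[0,1]$, with $W(0)=1$. Theorem 18 of Ref. [12] states that $V_N$ has the sign of the sawtooth it approximates and does not exceed it in modulus:

$$0\le V_N(\theta)\le(\pi-\theta)/2\qquad(0<\theta<\pi). \tag{6}$$

**Theorem 2.** *For any $N\ge1$ and $t_0>0$, there is a train of $N+1$ pulses of identical phase, spaced by $t_0$ and with carrier offset $\pi/(2t_0)$, whose response at $\gamma=0$ is $F_N(\delta t_0)$, where*

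$$F_N(\theta)=\frac4\pi\sum_{n\le N,\ n\text{ odd}}W\!\left(\tfrac n{N+1}\right)\frac{\sin n\theta}{n}. \tag{7}$$

*For $\gamma=0$, the supremum of the slopes of these trains is $S_{\max}$.*

*Proof.* We have $F_N(\theta)=\frac2\pi[V_N(\theta)+V_N(\pi-\theta)]$. Equation (6) gives $0\le F_N\le1$ on $(0,\pi)$, hence $|F_N|\le1$ everywhere.

With the carrier offset, the phase acquired between pulses is $\vartheta=\delta t_0+\pi/2$. Only odd harmonics occur in Eq. (7), so $F_N$ is a cosine polynomial in $\vartheta$. By the Fejér–Riesz theorem, there are real polynomials $A,B$ of degree at most $N$ such that, for $\zeta=e^{i\vartheta}$,

$$|A(\zeta)|^2=\frac{1+F_N}2,\qquad |B(\zeta)|^2=\frac{1-F_N}2 .$$

We prepare the spinor $(A,B)$ by the Shinnar–Le Roux recursion [13], which also underlies quantum signal processing [14]. Up to a global phase, a delay acts as $\operatorname{diag}(1,\zeta)$. A pulse of angle $\alpha$ about $y$ acts as a real rotation by $\alpha/2$.

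Let $\mathbf p_k\in\mathbb R^2$ be the coefficient of $\zeta^k$ in $(A,B)$. The coefficient of $\zeta^N$ in $|A|^2+|B|^2=1$ gives $\mathbf p_0\cdot\mathbf p_N=0$. One rotation therefore puts $\mathbf p_0$ on the first axis and $\mathbf p_N$ on the second. The rotated spinor is $(\tilde A,\zeta\tilde B)$, with $\tilde A,\tilde B$ of degree at most $N-1$.

After $N$ such steps a constant real unit vector remains, which one pulse prepares from $(1,0)$. Reversing the steps gives the train. All angles can be taken in $[0,2\pi)$.

The slope of the train is

$$S=\frac{4t_0}\pi\sum_{n\le N,\ n\text{ odd}}W\!\left(\tfrac n{N+1}\right)\varphi(nt_0). \tag{8}$$

For $N\to\infty$ with $(N+1)t_0=T$ fixed, this Riemann sum tends to

$$\frac2\pi\int_0^TW(t/T)\,\varphi(t)\,dt . \tag{9}$$

By dominated convergence, Eq. (9) tends to $S_{\max}$ as $T\to\infty$. $\square$

The pulses need not be closely spaced. For a Lorentzian line at fixed $t_0$, Eq. (8) tends to $(2/\pi)\,t_0/\sinh\Gamma t_0$ as $N\to\infty$. At $t_0=0.6\,T_2^*$ this is still a per-shot gain above 2.65.

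### B. Sequence duration and acquisition speed

A longer sequence lowers the repetition rate and suffers more homogeneous dephasing. Let $S^*(T)$ be the supremum of the slope over all sequences of duration at most $T$. The next result shows that, for static broadening, the trains above approach the limit as fast as any sequence can.

**Theorem 3.** *For a Lorentzian line,*

$$S^*(T)\ge\frac2{\pi\Gamma}\left[1-\frac{2\pi^2}{3(\Gamma T)^2}-\gamma T\right]. \tag{10}$$

*For $\gamma=0$ the constant is sharp: as $\Gamma T\to\infty$,*

$$S^*(T)=\frac2{\pi\Gamma}\left[1-\frac{2\pi^2/3+o(1)}{(\Gamma T)^2}\right]. \tag{11}$$

*Proof.* We set $\Gamma=1$.

*Lower bound* — For $0<u<1$,

$$1-W(u)=(1-u)(1-\pi u\cot\pi u)=(1-u)\sum_{n\ge1}\frac{2u^2}{n^2-u^2}\le\frac{\pi^2u^2}3 .$$

Since $1-\pi^2u^2/3<0$ for $u\ge1$, expression (9) is at least

$$\frac2\pi\int_0^\infty\Big(1-\frac{\pi^2t^2}{3T^2}\Big)e^{-t}dt=\frac2\pi\Big(1-\frac{2\pi^2}{3T^2}\Big).$$

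The difference between the solutions of Eq. (1) with and without damping evolves by a rotation plus a source of norm at most $\gamma$. Damping thus changes $f$ by at most $\gamma T$, and $S$ by at most $2\rho(0)\gamma T=2\gamma T/\pi$. This proves Eq. (10).

*Upper bound* — Let $\gamma=0$ and take any sequence of duration at most $T$. Its response is an entire function of $\delta$. For complex $\delta$, the Hermitian part of the generator in Eq. (1) has norm $|\operatorname{Im}\delta|$, so $|f(\delta)|\le e^{T|\operatorname{Im}\delta|}$. Define

$$\Theta(\delta)=e^{iT\delta}\left(\frac{1+i\delta}{1-i\delta}\right)^2 .$$

For $n\ge1$ we have $|f\Theta^n|\le1$ in the upper half-plane. The zero of $\Theta$ at $\delta=i$ cancels the double pole of $\rho'=-2\delta/[\pi(1+\delta^2)^2]$. Closing the contour therefore gives

$$\int\rho'f\,\Theta^n\,d\delta=0 .$$

On the real axis $|\Theta|=1$, so the Fejér kernel

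$$K=1+2\sum_{n=1}^P\Big(1-\frac n{P+1}\Big)\operatorname{Re}\Theta^n$$

is nonnegative. Because $\rho'f$ is real,

$$S=-\int\rho'fK\,d\delta\le\int|\rho'|K\,d\delta . \tag{12}$$

The right-hand side no longer depends on the sequence.

Write $|\rho'|\Theta^n=g_ne^{inT\delta}$, with $g_n=|\rho'|e^{4in\arctan\delta}$. The function $g_n$ is continuous, its derivative jumps by $4/\pi$ at the origin, and $g_n''$ is integrable on each half-line. Two integrations by parts and the Riemann–Lebesgue lemma give

$$\int|\rho'|\Theta^n\,d\delta=-\frac{4/\pi+o(1)}{n^2T^2}.$$

With Eq. (12), for every fixed $P$,

$$\limsup_{T\to\infty}T^2\Big[S^*(T)-\frac2\pi\Big]\le-\frac8\pi\sum_{n=1}^P\Big(1-\frac n{P+1}\Big)\frac1{n^2}.$$

As $P\to\infty$ the right-hand side tends to $-4\pi/3$, which matches the lower bound. $\square$

**Corollary.** *Let $\varepsilon=(1/t_{\rm ov}+2\gamma)/\Gamma$. For a Lorentzian line, the supremum $G^*$ of the speed-up satisfies*

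$$G^*\ge\Big(\frac{2e}\pi\Big)^2\left[1-(3\pi\varepsilon)^{2/3}\right]. \tag{13}$$

*For $\gamma=0$ and $\varepsilon\to0$, equality holds up to $o(\varepsilon^{2/3})$.*

*Proof.* The denominator of Eq. (3) is at most $1/(e^2\Gamma^2t_{\rm ov})$. With $X=\Gamma T$, Eq. (10) gives

$$G^*\ge(2e/\pi)^2\left[1-\frac{4\pi^2}{3X^2}-\varepsilon X\right].$$

Choosing $X^3=8\pi^2/(3\varepsilon)$ yields Eq. (13).

For $\gamma=0$, the estimate of the denominator is exact to relative order $\varepsilon$. By Eq. (11) and the monotonicity of $S^*$, approaching $(2e/\pi)^2$ requires $X\to\infty$ and $\varepsilon X\to0$. The relative deficit is then at least $[4\pi^2/(3X^2)+\varepsilon X](1-o(1))$, whose minimum is the one just found. $\square$

## III. Reaching the limit with a shaped pulse

Pulse trains rely on calibrated angles, whereas the MW amplitude often varies across a wide field of view. If amplitude and phase modulation are available, one can instead apply $\Omega_x=\Omega_0e^{t/\tau}$ for $t\le0$, followed by a $-\pi/2$ pulse about $y$. This is a time-reversed form of the Demkov ramp used in Ref. [9]. We need its response at finite amplitude, in a form that can be averaged over the line.

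**Theorem 4.** *Let $\gamma=0$ and $s=\Omega_0\tau$. With $J_j$ the Bessel functions,*

$$f(\delta)=\sum_{j\ge0}\frac{R_j\,\delta\tau}{(2j+1)^2+\delta^2\tau^2},\qquad R_j=s\left[J_j^2(s/2)+J_{j+1}^2(s/2)\right]. \tag{14}$$

*For a Lorentzian line,*

$$S=\tau\sum_{j\ge0}\frac{R_j}{(2j+1+\Gamma\tau)^2}. \tag{15}$$

*For any line, $S$ approaches $S_{\max}$ when $s\to\infty$ and then $\tau\to\infty$.*

*Proof.* Set $\tau=1$, $a_k=2k+1$ and $\sigma=se^t$. Substitution shows that Eq. (1), with $\mathbf m(-\infty)=\hat z$, is solved by

$$m_z=\sum_kc_k\sigma^{2k},\qquad m_x+im_y=\sum_kc_k\sigma^{2k+1}\frac{\delta-ia_k}{a_k^2+\delta^2},$$

where $c_0=1$ and $(2k+2)c_{k+1}=-c_ka_k/(a_k^2+\delta^2)$. The final pulse reads $m_x(0)$, so

$$f=\sum_k(-1)^k\binom{2k}k\frac{s^{2k+1}}{4^k}\,\frac{\delta}{\prod_{j=0}^k(a_j^2+\delta^2)} .$$

We expand in partial fractions, using

$$\prod_{i\le k,\ i\ne j}(a_i^2-a_j^2)=\frac{(-1)^j4^k(k-j)!\,(k+j+1)!}{2j+1}.$$

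The double series converges absolutely. The coefficient of $\delta/(a_j^2+\delta^2)$ is

$$s\sum_{k\ge j}(-1)^{k-j}\binom{2k}k\frac{(2j+1)(s/4)^{2k}}{(k-j)!\,(k+j+1)!}.$$

This equals $R_j$, as follows by adding the cases $j$ and $j+1$ of the product formula [15]

$$J_j^2(s/2)=\sum_{k\ge j}(-1)^{k-j}\binom{2k}k\frac{(s/4)^{2k}}{(k-j)!\,(k+j)!}.$$

Every term of Eq. (14) contributes nonnegatively to Eq. (2), so we may integrate term by term. The Lorentzian average of $\delta/(a^2+\delta^2)$ is $\Delta/[(a+\Gamma)^2+\Delta^2]$, which gives Eq. (15).

As $s\to\infty$, the Bessel asymptotics give $R_j\to4/\pi$. With these coefficients, Eq. (14) is the partial-fraction series of $\tanh(\pi\delta\tau/2)$. Fatou's lemma then gives

$$\liminf_{s\to\infty}S\ge-\int\rho'(\delta)\tanh(\pi\delta\tau/2)\,d\delta .$$

The right-hand side increases to $2\rho(0)$ as $\tau\to\infty$, and $S$ cannot exceed this value. $\square$

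*Finite power* — Take $\tau=2T_2^*$ and $\Omega_0=4/T_2^*$ on a Lorentzian line. Then $R_0,\dots,R_4\simeq1.297,\ 1.096,\ 2.541,\ 2.113,\ 0.772$. These five terms already give $S>0.544\,T_2^*$, a per-shot gain above 2.18.

*Amplitude errors* — Scaling all MW amplitudes by $\kappa$ replaces $s$ by $\kappa s$, which leaves the limits $R_j\to4/\pi$ unchanged. Since $m_z(0)$ is even in $\delta$, the error on the final pulse only multiplies $S$ by $\sin(\kappa\pi/2)$. The Ramsey slope is multiplied by $\sin^2(\kappa\pi/2)$.

*Truncation* — Starting the ramp at $\Omega_x\tau=\eta$ gives a duration $\tau\ln(s/\eta)$. The omitted pulse area is $\eta$, so $f$ changes by at most $\eta$ and $S$ by at most $\eta S_{\max}$.

## IV. Good practices: NV center ensembles

### A. A four-pulse sequence

Ref. [1] quotes $T_2^*\approx0.5$–$1\ \mu$s and a $T_2$ of a few tens of microseconds. For such ratios Eq. (13) is too pessimistic, and it is better to evaluate a short sequence exactly. Consider

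$$(\pi/2)_y-t_0-(\pi/2)_x-2t_0-(\beta)_x-2t_0-(\alpha)_x . \tag{16}$$

Let $\theta=\delta t_0$ and $E=e^{-\gamma t_0}$. Just before the third pulse,

$$\mathbf m=(E^3\cos\theta\cos2\theta,\ E^3\cos\theta\sin2\theta,\ E\sin\theta).$$

Applying the remaining two pulses and the delay between them gives

$$\begin{aligned}f={}&E\cos\alpha\cos\beta\,\sin\theta\\&+\tfrac12E^3\sin\beta\,[(\cos\alpha+\sin\alpha)\sin\theta+(\cos\alpha-\sin\alpha)\sin3\theta]\\&+\tfrac14E^5\sin\alpha\,(1+\cos\beta)(\sin3\theta+\sin5\theta).\end{aligned}$$

On a Lorentzian line, each $\sin n\theta$ contributes $nt_0e^{-n\Gamma t_0}$ to the slope. For $\beta=\pi/4$, $\alpha=\pi/8$ and $t_0=0.6\,T_2^*$, the sequence lasts $3T_2^*$ and

$$S\simeq\left(0.2964+0.2007\,e^{-1.2\,T_2^*/T_2}\right)T_2^* . \tag{17}$$

This exceeds the best Ramsey slope whenever $T_2\ge1.2\,T_2^*$. Table II lists the resulting speed-ups. The ratio $T_2/T_2^*=16$ corresponds to the commercial diamond of Ref. [4].

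| Sequence | $T_2/T_2^*$ | $t_{\rm ov}/T_2^*=5$ | 20 | 100 | 1000 | $\infty$ |
|---|---|---|---|---|---|---|
| Four pulses, Eq. (17) | 16 | 1.28 | 1.57 | 1.68 | 1.71 | 1.72 |
| Four pulses, Eq. (17) | 30 | 1.31 | 1.61 | 1.73 | 1.76 | 1.76 |
| Eq. (8), $N=11$, $t_0=0.6\,T_2^*$ | $\infty$ | 1.12 | 1.73 | 2.07 | 2.18 | 2.19 |
| Lower bound, Eq. (13) | $\infty$ | – | 1.18 | 2.37 | 2.86 | 2.99 |

*Table II. Speed-up $G$ for a Lorentzian line, including the sequence duration. The Ramsey delay is re-optimized in each column. Values are rounded down.*

### B. Procedure

1. Locate the resonance, calibrate the Rabi frequency, and measure $T_2^*$ and $T_2$ as in Ref. [1].
2. For $^{14}$NV centers, take $t_0=463$ ns, the inverse of the 2.16 MHz hyperfine splitting. The response is periodic in $\delta t_0$, so all three hyperfine lines contribute the same slope. This spacing equals $0.6\,T_2^*$ for $T_2^*=0.77\ \mu$s.
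3. Offset the carrier frequency by $1/(4t_0)=0.54$ MHz. In the frame of the line center, pulses of identical phase at times $0,t_0,3t_0,5t_0$ then act about $y,x,-x,x$.
4. Open the switch for angles $\pi/2,\ \pi/2,\ 7\pi/4,\ \pi/8$. This realizes Eq. (16) without a phase shifter.

The detection and averaging schemes of Ref. [1] need no change. The response is odd in $\delta$, so the mean photoluminescence at the working point, and hence its shot noise, is the same as for Ramsey.

### C. Domain of validity

The results concern small shifts of a known resonance. Discrete pulses are treated as instantaneous, here and in the Ramsey reference, which requires a Rabi frequency well above the linewidth and the hyperfine splitting. The noise is modeled as a static part plus a white part, so spectral diffusion on the time scale of the sequence and interactions between driven spins are not covered. We claim no advantage when the overhead is negligible.

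## Conclusions and perspectives

For a statically broadened ensemble, the best ODMR slope is $2/\pi$ times the area under the Ramsey envelope. For a Lorentzian line this allows up to 2.99 times faster acquisition than the best d.c. protocol of Ref. [1], using the same switch and pulse generator. No MW sequence can improve on this long-cycle constant or on its leading correction in the overhead.

The gain exceeds the factor 1.60 reported for Markovian noise with the same exponential envelope [7]. It also exceeds the ceiling of 1.85 that holds for pure Markovian dephasing. The nature of the broadening, which a Hahn echo reveals, should therefore guide the choice of d.c. sequence.

When static and homogeneous broadening are comparable, Eqs. (4), (10) and (17) bracket the optimum but do not determine it. The predictions also remain to be tested, since no experiment or simulation is reported here. Interleaving sequence (16) with a Ramsey measurement on one sample would provide a direct test.
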